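\documentclass[12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\def\a{\mathfrak{a}}
\def\R{{\bf R}}
\def\C{{\bf C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{frontmatter}

\title{A short proof of the Laplace-type representation for the generalized spherical functions of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sawyer proved that the generalized spherical functions of type $A$, trigonometric or rational, are Laplace transforms of explicit kernels which are strictly positive inside the convex hull of a Weyl group orbit. We give a short proof. Euler's beta integral carries the known recursion for regular elements to the walls. The kernel is then the integral of a positive function over a slice of a Gelfand--Tsetlin polytope, and its positivity comes down to the fact that this slice is not empty. The support of the Dunkl intertwining operator follows. The original statement also asserts that the kernel is smooth throughout the interior. We show that this is false and prove smoothness away from finitely many hyperplanes.
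\end{abstract}

\begin{keyword}
generalized spherical function, Dunkl operator, Abel transform, intertwining operator, Gelfand--Tsetlin polytope
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{intro}

We first fix the setting; details can be found in \cite{Opdam2,Roesler}. Let $\a\simeq\R^n$ be the space of real diagonal matrices $X=\diag[x_1,\dots,x_n]$, and let $\a^+$ be the chamber $x_1>\dots>x_n$. The Weyl group $W=S_n$ permutes the entries, and $s_{jl}$ denotes a transposition. The multiplicity is $m>0$ (for complex $m$, see Remark \ref{complex}), and we put $k=m/2$. The Dunkl operators and the Cherednik operators of type $A_{n-1}$ are
\begin{align*}
T_j&=\partial_j+k\,\sum_{l\not=j}\,\frac{1}{x_j-x_l}\,(1-s_{jl}),\\
D_j&=\partial_j+k\,\sum_{l\not=j}\,\big[\coth(x_j-x_l)\,(1-s_{jl})-\sgn(l-j)\,s_{jl}\big].
\end{align*}
For $\nu\in\C^n$, each family has a unique analytic joint eigenfunction $G(\nu,\cdot)$ with eigenvalues $\nu_1,\dots,\nu_n$ and $G(\nu,0)=1$. The generalized spherical function is the average
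\begin{align}
\frac{1}{n!}\,\sum_{\sigma\in W}\,G(i\,\lambda,\sigma\cdot X).\label{average}
\end{align}
It is written $\phi_\lambda(e^X)$ in the trigonometric setting (operators $D_j$) and $\psi_\lambda(e^X)$ in the Dunkl setting (operators $T_j$).

Let $C(X)$ be the convex hull of $W\cdot X$ and $C(X)^\circ$ its relative interior. The main result of Sawyer \cite[Theorems 3.1 and 4.2]{Sawyer} states that, for every non-scalar $X$,
\begin{align}
\phi_\lambda(e^X)=\int_{C(X)}\,e^{i\,\lambda(H)}\,K_n(H,X)\,dH,\qquad dH=dh_1\cdots dh_{n-1},\label{Laplace}
\end{align}
where $K_n$ is given by an explicit recursion in $n$ and is strictly positive at every point of $C(X)^\circ$. The same holds for $\psi_\lambda$, and it follows that the measure representing the Dunkl intertwining operator at $X$ has support $C(X)$.

We give a simpler proof of all these assertions. The statement in \cite{Sawyer} has one further clause, that $K_n(\cdot,X)$ is smooth on all of $C(X)^\circ$. This clause is false already for $n=3$ (Remark \ref{false}); Proposition \ref{smooth} replaces it.

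Like \cite{Sawyer}, we start from the recursion for \emph{regular} $X$, published in \cite{Sawyer1,Sawyer2}, and we reach the Dunkl setting by de Jeu's limit theorem \cite{DeJeu}. The work done in \cite{Sawyer} lies in the passage to singular $X$ and in the positivity. There, the first step goes through Dirichlet coordinates, the roots of an auxiliary polynomial, a Cauchy determinant and a shift by $\rho$. The second uses Rado's inequalities and three successive perturbation procedures. Here the first step is one beta integral and the second is one convex combination. No result proved in \cite{Sawyer} is used.

Parts of the theorem have recently been extended to all root systems. McSwiggen and Sahi \cite{MS} constructed positive representing measures in the trigonometric setting. Langen \cite{Langen} proved that they are absolutely continuous and have support $C(X)$. In the Dunkl setting, Jiang, Jing, Liu and Wang \cite{JJLW} gave a short probabilistic proof that the measures are equivalent to Lebesgue measure on $C(X)^\circ$. These arguments need no recursion, but their conclusions concern measures: they give neither the formula for $K_n$ nor its positivity at every point. A proof of the full statement has to contain or quote the regular recursion, which is the Fourier transform of that formula.

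Section \ref{generalized} extends the recursion to the walls. Section \ref{Rep} proves (\ref{Laplace}) and the properties of $K_n$. Section \ref{Dunkl} treats the Dunkl setting and the intertwining operator.

\section{The generalized spherical function on the walls}\label{generalized}

By Weyl invariance, we may take $X\in\overline{\a^+}$. Throughout, an integral over no variables means evaluation of the integrand.

\begin{definition}\label{defB}
Let $a_1>\dots>a_r$ be the distinct entries of $X$, let $n_1,\dots,n_r$ be their multiplicities and put $k_p=m\,n_p/2$. Let
\begin{align*}
E(X)=\{\xi\in\R^{n-1}\colon x_{j+1}\leq\xi_j\leq x_j,~1\leq j\leq n-1\}.
\end{align*}
The coordinate $\xi_j$ is constant on $E(X)$ when $x_j=x_{j+1}$. The other $r-1$ coordinates are denoted $\eta_p\in[a_{p+1},a_p]$. On the set $E(X)^\circ$ where $a_{p+1}<\eta_p<a_p$ for all $p$, we define
\begin{align}
B(\xi,X)&=\frac{\Gamma(m\,n/2)}{\prod_{p=1}^r\,\Gamma(k_p)}
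\,\prod_{p<q}\,\sinh(a_p-a_q)^{1-k_p-k_q}\label{B}\\
&\qquad\cdot\prod_{j<l}\,\sinh(\eta_j-\eta_l)
\,\prod_{p=1}^r\,\prod_{j=1}^{r-1}\,|\sinh(a_p-\eta_j)|^{k_p-1}.\nonumber
\end{align}
\end{definition}

We write $\lambda'=(\lambda_1,\dots,\lambda_{n-1})$, and likewise $H'$. For $n=1$, $\phi_\lambda(e^X)=e^{i\,\lambda(X)}$.

\begin{theorem}[\cite{Sawyer1,Sawyer2}]\label{old}
If $n\geq2$, $\lambda\in\C^n$ and $X\in\a^+$, then
\begin{align}
\phi_\lambda(e^X)=\int_{E(X)^\circ}\,e^{i\,\lambda_n\,(\tr X-\tr\xi)}\,\phi_{\lambda'}(e^\xi)\,B(\xi,X)\,d\eta.\label{rec}
\end{align}
\end{theorem}

In the original, the factor $e^{-i\,\lambda_n\,\tr\xi}\,\phi_{\lambda'}(e^\xi)$ appears in the equivalent form $\phi_{\lambda'-\lambda_n\,\tr}(e^\xi)$. A derivation from Jack polynomials is given in \cite[Section 2]{AB}.

\begin{theorem}\label{walls}
Formula (\ref{rec}) holds for every $X\in\overline{\a^+}$.
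\end{theorem}

\begin{proof}
We use descending induction on the number of distinct entries, starting from Theorem \ref{old}. Suppose that $X_0$ has $r-1<n$ distinct entries. Cut one of its blocks of equal entries in two, and lower all entries after the cut by $\epsilon>0$. The resulting $X$ has $r$ distinct entries. One gap $a_p-a_{p+1}$ equals $\epsilon$ and the other gaps are fixed. In (\ref{rec}) for $X$, substitute
\begin{align*}
\eta_j=a_{j+1}+t_j\,(a_j-a_{j+1}),\qquad t\in(0,1)^{r-1},
\end{align*}
and let $\epsilon\to0$.

The factors of $B\,d\eta$ which involve only $a_p$, $\eta_p$ and $a_{p+1}$ are
\begin{align}
\frac{\sinh(\epsilon\,(1-t_p))^{k_p-1}\,\sinh(\epsilon\,t_p)^{k_{p+1}-1}}{\sinh(\epsilon)^{k_p+k_{p+1}-1}}\,\epsilon\,dt_p.\label{beta}
\end{align}
Their ratio to $(1-t_p)^{k_p-1}\,t_p^{k_{p+1}-1}\,dt_p$ tends to 1 uniformly. The beta integral $\Gamma(k_p)\,\Gamma(k_{p+1})/\Gamma(k_p+k_{p+1})$ changes the constant in (\ref{B}) into the one for $X_0$.

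In the remaining factors, $a_p$, $\eta_p$ and $a_{p+1}$ merge into one point $a$. The exponents of $|\sinh(a-a_q)|$, $q\not=p,p+1$, and of $|\sinh(a-\eta_j)|$, $j\not=p$, add up respectively to
\begin{align*}
(1-k_p-k_q)+(1-k_{p+1}-k_q)+(k_q-1)&=1-(k_p+k_{p+1})-k_q,\\
(k_p-1)+(k_{p+1}-1)+1&=(k_p+k_{p+1})-1.
\end{align*}
These are the exponents for $X_0$. Moreover, $\xi$ tends to the point of $E(X_0)$ with coordinates $\eta_j$, $j\not=p$. Since $\phi_\lambda$ and $\phi_{\lambda'}$ are continuous, it only remains to dominate the integrand.

The factors $\sinh(\eta_j-\eta_l)$ are bounded, and so is every factor whose argument spans one of the fixed gaps. For $j\not=p$, the two factors joining $\eta_j$ to the ends of its own interval are $O((1-t_j)^{k_j-1}\,t_j^{k_{j+1}-1})$. Apart from (\ref{beta}), at most two factors are left, namely
\begin{align*}
\sinh(\eta_{p-1}-a_{p+1})^{k_{p+1}-1}\qquad\hbox{and}\qquad\sinh(a_p-\eta_{p+1})^{k_p-1}.
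\end{align*}
We pair them with $\sinh(\eta_{p-1}-\eta_p)$ and $\sinh(\eta_p-\eta_{p+1})$ respectively. Both products are bounded because $a_{p+1}<\eta_p<a_p$. The integrand is therefore $O(\prod_j\,(1-t_j)^{k_j-1}\,t_j^{k_{j+1}-1})$ uniformly for small $\epsilon$, and dominated convergence applies.
\end{proof}

\begin{remark}
This is the formula of \cite[Theorem 2.3]{Sawyer}; in the notation used there, $B$ is the product of the Gamma quotient, $\tilde S^{(m)}(\eta,X)$ and $\prod_{j<l}\sinh^m(\eta_j-\eta_l)$. It is a hyperbolic form of the Dixon--Anderson density \cite{Anderson}. The addition of the parameters $k_p$ corresponds to the aggregation of Dirichlet variables in \cite[Lemma 2.2]{Sawyer}.
\end{remark}

\section{The Laplace-type representation}\label{Rep}

We now iterate (\ref{rec}) all the way down to $n=1$. The domain of integration becomes a polytope, on which the exponent is an affine function.

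\begin{definition}
A pattern with top row $\xi^n=X\in\overline{\a^+}$ is an array $\Xi=(\xi^1,\dots,\xi^{n-1})$ with $\xi^l\in E(\xi^{l+1})$ for all $l$. The patterns form the Gelfand--Tsetlin polytope $P(X)$. Those with $\xi^l\in E(\xi^{l+1})^\circ$ for all $l$ form the subset $P(X)^\circ$. The weight of $\Xi$ is
\begin{align*}
\wt(\Xi)=\diag[h_1,\dots,h_n],\qquad h_l=\tr\xi^l-\tr\xi^{l-1}\qquad(\tr\xi^0=0).
\end{align*}
\end{definition}

Every pattern satisfies $x_{j+n-l}\leq\xi^l_j\leq x_j$. We call the entry $\xi^l_j$ \emph{frozen} if $x_j=x_{j+n-l}$ and \emph{free} otherwise. We use the free entries as coordinates on $P(X)$, and write $d\Xi$ for their Lebesgue measure.

\begin{lemma}\label{free}
On $P(X)^\circ$, the positions of the equal entries within each row do not depend on the pattern, and the variables $\eta$ of $E(\xi^{l+1})$ are the free entries of $\xi^l$. The set $P(X)^\circ$ is nonempty and open, being defined by the strict inequalities $\xi^{l+1}_{j+1}<\xi^l_j<\xi^{l+1}_j$ at the free entries.
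\end{lemma}

\begin{proof}
If $\xi\in E(Y)^\circ$ and $j<j'$, then $\xi_j=\xi_{j'}$ exactly when $y_j=y_{j'+1}$. By iteration, on $P(X)^\circ$ we have
\begin{align}
\xi^l_j=\xi^l_{j'}\quad\Longleftrightarrow\quad x_j=x_{j'+n-l}\qquad(j<j').\label{ties}
\end{align}
In particular, the upper neighbours $\xi^{l+1}_j$ and $\xi^{l+1}_{j+1}$ of $\xi^l_j$ differ exactly when $\xi^l_j$ is free. Hence the strict inequalities hold on $P(X)^\circ$. They also suffice, since a frozen entry always equals both of its upper neighbours. Taking midpoints row by row gives an element of $P(X)^\circ$.
\end{proof}

The first assertion below is classical (it is the continuous form of the criterion for a Kostka number to be nonzero). We include a proof, which uses the transfers of Hardy, Littlewood and P\'olya.

\begin{proposition}\label{CONV}
We have $\wt(P(X))=C(X)$. Every $H\in C(X)^\circ$ is the weight of a pattern in $P(X)^\circ$.
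\end{proposition}

\begin{proof}
If $Y\in W\cdot X$, let $\xi^l$ be the decreasing rearrangement of $y_1,\dots,y_l$. This is a pattern of weight $Y$. By convexity, $C(X)\subset\wt(P(X))$.

Conversely, let $\Xi\in P(X)$ and $\xi=\xi^{n-1}$. Put $c_j=x_j+\sum_{l<j}\,(x_l-\xi_l)$ and
\begin{align*}
Y_j=\diag[\xi_1,\dots,\xi_{j-1},c_j,x_{j+1},\dots,x_n].
\end{align*}
As $x_{j+1}\leq\xi_j\leq c_j$ and $\xi_j+c_{j+1}=c_j+x_{j+1}$, the point $Y_{j+1}$ lies on the segment from $Y_j$ to $s_{j,j+1}\cdot Y_j$. Since $Y_1=X$, the point $Y_n=(\xi,\tr X-\tr\xi)$ is in $C(X)$. By induction on $n$, $\wt(\Xi)'\in C(\xi)$. Therefore $\wt(\Xi)\in C(Y_n)\subset C(X)$.

Finally, let $H\in C(X)^\circ$ and pick any $\Xi_0\in P(X)^\circ$. For small $\epsilon>0$, the point $(H-\epsilon\,\wt(\Xi_0))/(1-\epsilon)$ is in $C(X)$, so it is the weight of some $\Xi_1\in P(X)$. Then $\epsilon\,\Xi_0+(1-\epsilon)\,\Xi_1$ has weight $H$ and satisfies the strict inequalities of Lemma \ref{free}.
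\end{proof}

We come to the main result.

\begin{theorem}\label{CX}
Let $m>0$ and let $X\in\overline{\a^+}$ be non-scalar. Then (\ref{Laplace}) holds for all $\lambda\in\C^n$, with a kernel $K_n(\cdot,X)$ which is strictly positive at every point of $C(X)^\circ$ and zero elsewhere. For $H\in C(X)^\circ$, it is given by $K_1=1$ and
\begin{align}
K_n(H,X)=\int_{D_H(X)}\,K_{n-1}(H',\xi)\,B(\xi,X)\,d\eta_1\cdots d\eta_{r-2},\label{Km}
\end{align}
where $D_H(X)=\{\xi\in E(X)\colon H'\in C(\xi)\}$. When $r=2$, this set is a single point.
\end{theorem}

\begin{proof}
By Theorem \ref{walls} and Lemma \ref{free},
\begin{align}
\phi_\lambda(e^X)=\int_{P(X)^\circ}\,e^{i\,\lambda(\wt(\Xi))}\,\omega(\Xi)\,d\Xi,
\qquad\omega(\Xi)=\prod_{l=1}^{n-1}\,B(\xi^l,\xi^{l+1})>0.\label{GT}
\end{align}
The case $\lambda=0$ shows that $\omega$ is integrable, which justifies Fubini's theorem for all $\lambda$.

Each row $\xi^l$, $l<n$, has a free entry: otherwise $x_j=\dots=x_{j+n-l}$ for $j=1,\dots,l$, and $X$ would be scalar. The last free entry of $\xi^l$ is $h_1+\dots+h_l$ minus the other entries of that row. We may therefore take as coordinates $h_1,\dots,h_{n-1}$ together with the remaining free entries $z$, and then $d\Xi=dH\,dz$. By Fubini's theorem, (\ref{GT}) becomes (\ref{Laplace}) with
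\begin{align}
K_n(H,X)=\int_{\{z\colon (H,z)\in P(X)^\circ\}}\,\omega(H,z)\,dz.\label{slice}
\end{align}
The domain in (\ref{slice}) is open. By Proposition \ref{CONV}, it is nonempty when $H\in C(X)^\circ$, so that $K_n(H,X)>0$. It is empty for all other $H$, since $\wt(P(X)^\circ)$ is an open subset of the hyperplane $\tr H=\tr X$ contained in $C(X)$.

It remains to read off (\ref{Km}), which for $n=2$ is (\ref{slice}) itself. For $n\geq3$, the variables $z$ in the row $\xi=\xi^{n-1}$ are $\eta_1,\dots,\eta_{r-2}$. By (\ref{ties}), $\xi$ is not scalar, and the lower rows have the same free entries relative to $\xi$ as relative to $X$. Integrating first over the lower rows thus gives $K_{n-1}(H',\xi)\,B(\xi,X)$. Here $\xi$ ranges over the projection of the open slice in (\ref{slice}). This open convex set is dense in the projection of the closed slice, which is $D_H(X)$ by Proposition \ref{CONV}. The two sets therefore differ by a null set (they coincide if $r=2$).
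\end{proof}

For scalar $X$, the polytope $P(X)$ is a point and (\ref{GT}) gives the Dirac measure $\delta_X$. When $r=2$, the constant in (\ref{Km}) has numerator $\Gamma(m\,n/2)$, as for all $r$; the $\Gamma(m)$ printed in \cite{Sawyer} for that case is a slip.

\begin{remark}\label{false}
The kernel need not be smooth, or even finite, on all of $C(X)^\circ$. Take $n=3$ and $X=\diag[1,0,-1]$. If $m=2$, then $\omega$ is a constant $c>0$, so $K_3(H,X)$ is $c$ times the length of the slice and is continuous on $C(X)^\circ$. For $H=\diag[t,0,-t]$, the slice is $\max(0,t)<\eta_1<\min(1,1+t)$. Hence
\begin{align*}
K_3(\diag[t,0,-t],X)=c\,(1-|t|),\qquad |t|<1,
\end{align*}
which is not differentiable at the centre of the hexagon. For general $m$, the slice over $H=0$ consists of the patterns $\xi^2=(u,-u)$, $\xi^1=0$, with $0<u<1$. There $\omega\asymp u^{m-2}$ as $u\to0$, so $K_3(0,X)=\infty$ if $m\leq1$. Both computations hold equally in the Dunkl setting, where the case $m=2$ is the familiar piecewise polynomial Duistermaat--Heckman density (see \cite[Section 2.3]{CMZ}).
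\end{remark}

The following is the corrected smoothness statement. Let $\Sigma(X)$ be the union of those images $\wt(F)$ of faces $F$ of $P(X)$ which have dimension less than $n-1$. It is closed and lies in finitely many hyperplanes of the affine space $\tr H=\tr X$.

\begin{proposition}\label{smooth}
The function $K_n(\cdot,X)$ is finite and smooth on $C(X)^\circ\setminus\Sigma(X)$.
\end{proposition}

\begin{proof}
Extend $\omega$ by zero outside $P(X)^\circ$. By Lemma \ref{free}, it is a constant times a finite product of factors ${\bf 1}_{\{L>0\}}\,(\sinh L)^{e_L}$, where each $L$ is affine and positive on $P(X)^\circ$ and $e_L\in\R$. Let $H_0\in C(X)^\circ\setminus\Sigma(X)$ and let $\Xi_0\in P(X)$ have weight $H_0$. Near $\Xi_0$, write $\omega=\omega_0\,g$, where $\omega_0$ collects the factors with $L(\Xi_0)=0$ and $g$ is smooth and positive.

The forms $L$ occurring in $\omega_0$ cut out a face $F\ni\Xi_0$, and $\dim\wt(F)=n-1$ because $H_0\not\in\Sigma(X)$. So there is a linear map $\theta$, from traceless matrices to vectors parallel to $F$, with $\wt(\Xi+\theta v)=\wt(\Xi)+v$. The function $\omega_0$ is invariant under the translations $\theta v$. As it is integrable near $\Xi_0$, it is also integrable near $\Xi_0$ in the plane $\wt=H_0$.

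If $\chi$ is smooth with support close to $\Xi_0$, the integral of $\chi\,\omega$ over the plane $\wt=H_0+v$ equals
\begin{align*}
\int_{\wt(\Xi)=H_0}\,\omega_0(\Xi)\,(\chi\,g)(\Xi+\theta v)\,dz.
\end{align*}
This is finite and smooth in $v$ near 0. We conclude with a finite partition of unity on a neighbourhood of the compact set $P(X)\cap\wt^{-1}(H_0)$.
\end{proof}

\begin{remark}
For regular $X$, integrals over patterns such as (\ref{GT}) are well known; see Guhr and Kohler \cite{GK} and Borodin and Gorin \cite{BG}. The last step of Proposition \ref{CONV} is the standard fact that affine maps preserve relative interiors \cite[Theorem 6.6]{Rockafellar}. It is applied in \cite[Section 3]{JJLW} to a different polytope, a simplex formed from the jump times of a Markov chain.
\end{remark}

\section{The rational Dunkl setting}\label{Dunkl}

We use two published results, both for $m>0$. The first is de Jeu's limit theorem \cite[Theorem 4.13]{DeJeu}, which after averaging over $W$ reads
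\begin{align}
\psi_\lambda(e^X)=\lim_{\epsilon\to0^+}\,\phi_{\lambda/\epsilon}(e^{\epsilon\,X}).\label{limit}
\end{align}
The second is R\"osler's theorem \cite{Roesler}: the Dunkl intertwining operator is given by $Vf(X)=\int f\,d\mu_X$, where $\mu_X$ is a compactly supported probability measure and $G(\nu,X)=\int e^{\nu(H)}\,d\mu_X(H)$ in the Dunkl setting.

Let $\check B$ and $\check\omega$ be obtained from $B$ and $\omega$ by replacing every $\sinh u$ by $u$.

\begin{theorem}\label{CXfinal}
Theorem \ref{CX} and Proposition \ref{smooth} hold for $\psi_\lambda$, with $\check B$ in place of $B$. We denote the resulting kernel by $\check K_n$.
\end{theorem}

\begin{proof}
The exponents in (\ref{B}) add up to $-(r-1)$. Hence $\check\omega$ is homogeneous of degree $-N$ in $(X,\Xi)$, where $N$ is the number of free entries. Since $P(\epsilon\,X)^\circ=\epsilon\,P(X)^\circ$, formula (\ref{GT}) gives
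\begin{align*}
\phi_{\lambda/\epsilon}(e^{\epsilon\,X})=\int_{P(X)^\circ}\,e^{i\,\lambda(\wt(\Xi))}\,\check\omega(\Xi)
\,\prod_L\,\left(\frac{\sinh(\epsilon\,L(\Xi))}{\epsilon\,L(\Xi)}\right)^{e_L}\,d\Xi.
\end{align*}
The product tends to 1 uniformly. So $\check\omega$ is integrable and, by (\ref{limit}), formula (\ref{GT}) holds for $\psi_\lambda$ and $\check\omega$. The arguments following (\ref{GT}) apply without change.
\end{proof}

\begin{corollary}\label{support}
For $m>0$ and every $X\in\a$, the support of $\mu_X$ is $C(X)$.
\end{corollary}

\begin{proof}
By (\ref{average}) and the uniqueness of Fourier transforms, the average of the measures $\mu_{\sigma\cdot X}$ is $\check K_n(H,X)\,dH$, or $\delta_X$ if $X$ is scalar. Their supports thus have union $C(X)$, and it suffices to show that these supports coincide.

Let $\gamma=k\,n\,(n-1)/2$. Evaluated at $t\,X$, the equation $\sum_j x_j\,T_j\,G=\nu(X)\,G$ says that
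\begin{align*}
\frac{d}{dt}\,\Big[t^\gamma\,e^{-t\,\nu(X)}\,G(\nu,t\,X)\Big]=k\,t^{\gamma-1}\,e^{-t\,\nu(X)}\,\sum_{j<l}\,G(\nu,t\,s_{jl}\cdot X).
\end{align*}
We integrate over $[0,1]$ and use $G(\nu,t\,Y)=G(t\,\nu,Y)$. This yields
\begin{align*}
\int f\,d\mu_X=k\,\sum_{j<l}\,\int_0^1\,t^{\gamma-1}\int f\big((1-t)\,X+t\,H\big)\,d\mu_{s_{jl}\cdot X}(H)\,dt
\end{align*}
for exponentials $f$, and hence for all continuous $f$. The values of $t$ near 1 show that $\supp\mu_{s_{jl}\cdot X}\subset\supp\mu_X$. This holds for all $X$, and the transpositions generate $W$.
\end{proof}

\begin{remark}
At this point \cite{Sawyer} quotes a theorem of Rejeb on the Weyl invariance of the support (see \cite{GR}). The argument above is not new: the equation along rays is the starting point of \cite{JJLW}, and its integrated form is used in the same way in \cite[Lemma 2.1 and Theorem 3.1]{Langen}.
\end{remark}

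\begin{remark}\label{complex}
The representations extend to $\Re m>0$. Up to Gamma factors, $\log\omega$ is affine in $m$. So if $m$ stays in a compact subset of the strip $0<m_1\leq\Re m\leq m_2$, then $|\omega|$ is at most a constant times the sum of the densities for $m_1$ and $m_2$. The integral in (\ref{GT}) is therefore holomorphic in $m$, and the same is true with $\check\omega$. Since $\phi_\lambda$ and $\psi_\lambda$ are holomorphic in $m$ for $\Re m>0$ \cite{Opdam1,Opdam2}, formula (\ref{GT}) persists in both settings. So do (\ref{Laplace}) and, for $H\not\in\Sigma(X)$, (\ref{Km}). The kernel is then complex-valued, with support contained in $C(X)$.
\end{remark}

\section{Conclusion}

Once the recursion is known for regular elements, the theorem rests on two elementary facts. Merging two entries of $X$ produces a beta integral, and an interior point of $C(X)$ is the weight of an interior pattern. The set $\Sigma(X)$ does not depend on $m$. We have not determined which of its pieces carry actual singularities of the kernel.

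\begin{thebibliography}{99}

\bibitem{AB} B. Amri and M. Bedhiafi, A formula for the nonsymmetric Opdam's hypergeometric function of type $A_2$, arXiv:1704.08194.

\bibitem{Anderson} G. W. Anderson, A short proof of Selberg's generalized beta formula, Forum Math. 3 (1991), 415--417.

\bibitem{BG} A. Borodin and V. Gorin, General $\beta$-Jacobi corners process and the Gaussian free field, Comm. Pure Appl. Math. 68 (2015), 1774--1844.

\bibitem{CMZ} R. Coquereaux, C. McSwiggen and J.-B. Zuber, Revisiting Horn's problem, arXiv:1905.09662.

\bibitem{GR} L. Gallardo and C. Rejeb, Support properties of the intertwining and the mean value operators in Dunkl theory, Proc. Amer. Math. Soc. 146 (2018), 145--152.

\bibitem{GK} T. Guhr and H. Kohler, Recursive construction for a class of radial functions. I. Ordinary space, J. Math. Phys. 43 (2002), 2707--2740.

\bibitem{DeJeu} M. de Jeu, Paley--Wiener theorems for the Dunkl transform, Trans. Amer. Math. Soc. 358 (2006), 4225--4250.

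\bibitem{JJLW} Z. Jiang, N. Jing, N. Liu and X. Wang, Absolute continuity of Dunkl intertwining measures via reflection chains, arXiv:2611.38408.

\bibitem{Langen} L. Langen, Kostant convexity and Harish-Chandra integral formula for the Cherednik--Opdam kernel, arXiv:2612.22427.

\bibitem{MS} C. McSwiggen and S. Sahi, The Opdam--Cherednik kernel is the Laplace transform of a positive measure, arXiv:2606.15185.

\bibitem{Opdam1} E. M. Opdam, Dunkl operators, Bessel functions and the discriminant of a finite Coxeter group, Compositio Math. 85 (1993), 333--373.

\bibitem{Opdam2} E. M. Opdam, Harmonic analysis for certain representations of graded Hecke algebras, Acta Math. 175 (1995), 75--121.

\bibitem{Rockafellar} R. T. Rockafellar, Convex Analysis, Princeton University Press, 1970.

\bibitem{Roesler} M. R\"osler, Positivity of Dunkl's intertwining operator, Duke Math. J. 98 (1999), 445--463.

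\bibitem{Sawyer1} P. Sawyer, Spherical functions on symmetric cones, Trans. Amer. Math. Soc. 349 (1997), 3569--3584.

\bibitem{Sawyer2} P. Sawyer, The eigenfunctions of a Schr\"odinger operator associated to the root system $A_{n-1}$, Quart. J. Math. Oxford 50 (1999), 71--86.

\bibitem{Sawyer} P. Sawyer, A Laplace-type representation of the generalized spherical functions associated to the root systems of type $A$, arXiv preprint, August 2016; published in Mediterr. J. Math. 14 (2017). All references are to the preprint.

\end{thebibliography}

\end{document}
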